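# From squeezed to random states in erratically driven bimodal Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the two-site Bose-Hubbard model with a white-noise modulation of the hopping, without a Gaussian approximation. We prove that every statistical moment of the propagator relaxes to that of a random parity-conserving unitary. For large particle number $N$, the rate has a positive lower bound that depends neither on $N$ nor on the order $k$ of the moment. This holds at any noise intensity $D$. For strong noise the optimal rate is the quantum Zeno coefficient $D_w=(NU)^2/32D$. The condensate then matches $k$ moments of a random state after a time asymptotic to $k\ln N/D_w$, which is set by rare realizations that remain unsqueezed. At late times the fringe visibility under erratic driving is half-normal with width $\sqrt{2/3N}$, whereas under noise it relaxes exponentially to at most $1/N$.

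## I. Introduction

A fluctuating field can enter quantum dynamics in two ways. As *noise* it goes unrecorded, and the state obeys a master equation. As *erratic driving* it is known and repeatable, so the state stays pure and has its own statistics. In both cases a strong field slows down the unitary evolution, which is a form of the quantum Zeno effect [1].

Khodorkovsky, Kurizki and Vardi [2] showed that noise suppresses the squeezing of a bimodal condensate at its hyperbolic point. Khripkov, Vardi and Cohen [3] found that a typical erratic drive differs from noise, because the stretching is approximately log-normal and its average is dominated by rare events. Shapira and Cohen [4] then obtained the exact drift, diffusion and low moments of this stretching. These theories describe the neighborhood of the hyperbolic point. They stop applying once the state has spread over the Bloch sphere.

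The later evolution is related to the theory of unitary designs. Banchi, Burgarth and Kastoryano [5] showed that a randomly driven controllable system of fixed dimension approaches the Haar measure, and found a $k$-independent gap for a strongly driven chain. Oszmaniec *et al.* [6] gave numerical evidence that short random two-mode circuits mimic random states in metrology. Also for metrology, Bringewatt *et al.* [7] found a size-independent gap in a Brownian model of twisting about random axes. In the model of Ref. [3] the interaction is fixed, and the only random element is a rotation about one axis. To our knowledge, no relaxation bound uniform in $N$ has been published for it.

We obtain two results. **(i)** All moments of the full many-body propagator relax at a common $N$-independent rate. The bound holds at all times, and its rate is sharp in the Zeno limit. **(ii)** We determine the statistics that replaces the log-normal law, the time needed to reach it, and the lasting difference between erratic driving and noise.

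Section II states the main result. Sections III–V prove the relaxation bound, and Section VI shows that rare events saturate it. Section VII treats the fringe visibility, and Section VIII is a summary.

## II. Modelling

With spin $j=N/2$, the Hamiltonian of Ref. [3] is

$$H(t)=H_0-f(t)J_x,\qquad H_0=UJ_z^2-KJ_x,\qquad \mathbb E f(t)f(t')=2D\delta(t-t'). \tag{1}$$

Here $f$ is Gaussian white noise in the Stratonovich sense. We keep $g=NU\ne0$, $K$ and $D>0$ fixed as $N$ grows, and define

$$D_w=\frac{g^2}{32D}. \tag{2}$$

This is the strong-noise coefficient $w^2/8D$ of Ref. [4], with $w=g/2$. It agrees with the $D_w$ of Ref. [3] in the Josephson regime $g\gg K$.

**One-body coherence.–** The propagator $V_t$ belongs to the group $G$ of unitaries that commute with the parity $P=e^{i\pi(J_x+j)}$. The preparation $\psi_0=|J_x=-j\rangle$ lies in the even sector, of dimension $d=\lfloor N/2\rfloor+1$. Hence $\psi_t=V_t\psi_0$ has $\langle J_y\rangle=\langle J_z\rangle=0$. Put $s=-\langle J_x\rangle/j$. The fringe visibility is $S=|s|$ for erratic driving and $S_{\rm noise}=|\mathbb Es|$ for noise.

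**Replicas.–** Let $\mathcal W_k$ be the space of operators on $k$ copies of the system, with the Hilbert-Schmidt norm. It is a tensor product of $k$ kets and $k$ bras. The $k$th moment of the evolution is

$$M_k(t)A=\mathbb E\big[V_t^{\otimes k}A\,V_t^{\dagger\otimes k}\big]=e^{t\mathcal L}A,\qquad \mathcal L=-i\mathcal H-D\mathcal J^2, \tag{3}$$

where $\mathcal H$ and $\mathcal J$ are the commutators with $H_0$ and $J_x$, summed over the copies. For $k=1$ this is the master equation. Let $\bar M_k$ be the same average over the Haar measure of $G$.

We write $\rho_k(t)=\mathbb E(|\psi_t\rangle\langle\psi_t|)^{\otimes k}$. Its Haar counterpart $\bar\rho_k$ is maximally mixed on the symmetric subspace of $k$ even sectors, whose dimension is $d_k=\binom{d+k-1}{k}$. The *randomization time* $t_k$ is the first time at which $\frac12\bar\rho_k\le\rho_k(t)\le\frac32\bar\rho_k$.

**Main result.–** *There are rates $0<\Gamma_-\le\Gamma_+<\infty$, depending only on $g,K,D$, with the following properties.*

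**(a)** *For every $k\ge1$ and $\gamma<\Gamma_-$ there is an $N_0$ such that*

$$\|M_k(t)-\bar M_k\|\le e^{\pi/2-\gamma t}\qquad\text{for all }N\ge N_0,\ t\ge0. \tag{4}$$

**(b)** *For every $\gamma'>\Gamma_+$ there are $c,C>0$, independent of $N$ and $t$, such that with probability at least $ce^{-\gamma't}$ the state $\psi_t$ lies within $Ct/N$ of a squeezed vacuum with squeezing parameter $\Lambda\le C$.*

**(c)** *Both $\Gamma_-/D_w$ and $\Gamma_+/D_w$ tend to $1$ as $D\to\infty$.*

**(d)** *For every $k$,*

$$\frac{k}{\Gamma_+}\le\liminf_{N\to\infty}\frac{t_k}{\ln N}\le\limsup_{N\to\infty}\frac{t_k}{\ln N}\le\frac{k}{\Gamma_-}. \tag{5}$$

Equation (4) is the tensor product expander property [8]. The proof combines commutator estimates and smooth localization [9] with semiclassical measures at two scales [10]. As in the theory of random matrix products and stochastic flows [11], it follows the direction in which nearby points separate.

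## III. Slow modes

**Pairs.–** Take the first ket together with one bra. On this pair $\mathbf J$ acts by left and right multiplication, $\mathbf J_L$ and $\mathbf J_R$. Define

$$\mathbf L=\mathbf J_L-\mathbf J_R,\qquad \mathbf n=(\mathbf J_L+\mathbf J_R)/N .$$

Then $\mathbf L$ is an angular momentum with $\mathbf L^2=\ell(\ell+1)$, and $\mathbf n$ is a vector operator with $\|n_a\|\le1$. They satisfy

$$[n_a,n_b]=\frac{i\epsilon_{abc}L_c}{N^2},\qquad \mathbf n\cdot\mathbf L=0,\qquad \mathbf n^2=\frac{N(N+2)-\mathbf L^2}{N^2}. \tag{6}$$

The pair contributes $L_x$ to $\mathcal J$, and exactly $g\,n_zL_z-KL_x$ to $\mathcal H$. Since $\mathbf n$ changes $\ell$ by at most one, any function $b(\ell)$ obeys

$$[\mathcal J,b]=0,\qquad \|[\mathcal H,b]\|\le2|g|\sup_\ell\,(\ell+1)|b(\ell+1)-b(\ell)|. \tag{7}$$

With $\lambda=\ell+\frac12$, a cutoff that varies slowly in $\ln\lambda$ therefore almost commutes with $\mathcal L$.

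There are $k$ choices of the bra. Each choice can also be conjugated by $P_1$, the parity of the first ket, which commutes with $\mathcal L$. This gives $2k$ quantum numbers $\ell_\alpha$. Let $Q_\alpha$ project on $\ell_\alpha=0$, where the pair is the operator $1$ or $P$. Let $\mathcal T_k$ be the common kernel of the $Q_\alpha$.

**Reduction.–** The range of each $Q_\alpha$ is a copy of the $G$-representation $\mathcal W_{k-1}$. By induction, every nontrivial irreducible component of $\mathcal W_k$ occurs in some $\mathcal T_r$ with $r\le k$. Since $\bar M_k$ projects on the trivial components,

$$\|M_k(t)-\bar M_k\|\le\max_{r\le k}\big\|e^{t\mathcal L}|_{\mathcal T_r}\big\| .$$

Call a unit vector $v$ *$\gamma$-slow* if $\|(\mathcal L+i\omega)v\|\le\gamma$ for some real $\omega$. Let $\Psi_{k,N}$ be the infimum of the $\gamma$ for which $\mathcal T_k$ contains a $\gamma$-slow vector.

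Wei's theorem [12] states that a generator $A$ of a contraction semigroup on a Hilbert space satisfies $\|e^{tA}\|\le e^{\pi/2-\Psi t}$, where $\Psi=\inf\|(A+i\omega)v\|$ over real $\omega$ and unit $v$. Hence (a) holds with

$$\Gamma_-=\inf_k\,\liminf_{N\to\infty}\Psi_{k,N}. \tag{8}$$

It remains to bound this number from below.

**Two inequalities.–** Let $v$ be $\gamma$-slow, and put $r=(\mathcal L+i\omega)v$. From ${\rm Re}\langle v,r\rangle=-D\|\mathcal Jv\|^2$ we get $\|\mathcal Jv\|^2\le\gamma/D$. For Hermitian $F$, with expectations taken in $v$, it follows that

$$|\langle[\mathcal J,F]\rangle|\le2\sqrt{\gamma/D}\,\|F\|. \tag{9}$$

We also have the identity

$$\langle i[\mathcal H,F]\rangle=2{\rm Re}\langle Fv,r\rangle+2D\langle\mathcal Jv,F\mathcal Jv\rangle+2D\,{\rm Re}\langle[\mathcal J,F]v,\mathcal Jv\rangle .$$

Each of the first two terms is at most $2\gamma\|F\|$. The last is at most $\|[\mathcal J,F]v\|^2+D^2\|\mathcal Jv\|^2$. Thus

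$$\langle i[\mathcal H,F]\rangle-\|[\mathcal J,F]v\|^2\le D\gamma+4\gamma\|F\|. \tag{10}$$

Neither inequality involves $k$ or $N$.

## IV. Pairing of replicas

We first show that a slow mode can be localized so that one ket stays close to one bra.

**Lemma 1.** *Let $\gamma>\Gamma_-$ and $\delta>0$. For some $k$ and arbitrarily large $N$, there is a $\gamma$-slow vector in $\mathcal W_k$ whose first pair is supported on $\ell\le\delta N$, and whose $\ell=0$ component has norm at most $\delta$.*

By Eq. (8), there are $k$, $\gamma_0<\gamma$ and a sequence of $\gamma_0$-slow vectors $v\in\mathcal T_k$ with $N\to\infty$.

**Classical limit.–** Bounded Hermitian operators that commute asymptotically generate a commutative $C^*$-algebra modulo null sequences. Along a subsequence, their expectation values therefore converge to integrals over a probability measure. The limiting norm of a polynomial in them is at most the maximum modulus of its symbol.

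Apply this to the rescaled spins $\mathbf J_L/j$ of the kets and $\mathbf J_R/j$ of the bras. We obtain a measure $\mu$ on $2k$ unit vectors $\mathbf n_1,\dots,\mathbf n_k,\mathbf n'_1,\dots,\mathbf n'_k$.

On a single sphere use coordinates $(x,y,z)$, with $\{x,y\}=z$ and $y+iz=\sqrt{1-x^2}\,e^{i\phi}$. Write $X_ba=\{a,b\}$, so that $X_x=\partial_\phi$. The classical Hamiltonian is

$$h=\frac g2z^2-Kx=\frac g4(1-x^2)-Kx-\frac g8(\zeta+\bar\zeta),\qquad \zeta=(y+iz)^2. \tag{11}$$

The commutators $i[\mathcal H,\cdot\,]$ and $i[\mathcal J,\cdot\,]$ become $X_h$ and $X_x$, acting on all $2k$ spheres together. Equations (9) and (10) give

$$\Big|\int X_xF\,d\mu\Big|\le2\sqrt{\gamma_0/D}\,\max|F|,\qquad \int\big[X_hF-(X_xF)^2\big]d\mu\le D\gamma_0+4\gamma_0\max|F|. \tag{12}$$

These hold for real polynomials $F$, and hence for all real $C^1$ functions.

**Support of the measure.–** Suppose that a real polynomial $p$ vanishes on the support of $\mu$. Insert $F=\epsilon\,b\sin(p/\epsilon)$ in Eq. (12). On the support $XF=b\,Xp$ for either vector field, while $\max|F|\to0$ as $\epsilon\to0$.

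The first inequality, with $b=X_xp$, shows that $X_xp$ vanishes on the support. The second, with $b=MX_hp$ and $M\to\infty$, then shows that $X_hp$ does too.

Let $E$ be the space of complex polynomials $b$ for which $\sum_i[b(\mathbf n_i)-b(\mathbf n'_i)]$ vanishes on the support. It contains $x$, because $\|\mathcal Jv\|/j\to0$. We have just shown that it is invariant under $X_x$ and $X_h$. Taking commutators separates the Fourier components of Eq. (11), so $E$ is also invariant under brackets with $x^2$, $\zeta$ and $\bar\zeta$. Now

$$\{x,\zeta\}=-2i\zeta,\qquad \{x^r\zeta^q,x^2\}=4iq\,x^{r+1}\zeta^q,\qquad \{x\zeta^q,\zeta\}=-2i\zeta^{q+1}.$$

Hence $E$ contains $x^r\zeta^q$ and its conjugate for all $r\ge0$ and $q\ge1$.

Fix a point of the support, and consider the signed measure $\sum_i(\delta_{\mathbf n_i}-\delta_{\mathbf n'_i})$ modulo the parity $(x,y,z)\mapsto(x,-y,-z)$. All its moments with nonzero angular dependence vanish, so it is invariant under rotations about the $x$ axis. Having finite support, it is concentrated at the poles $x=\pm1$. It also annihilates $1$ and $x$, so it is zero.

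Consequently, *at every point of the support, $\mathbf n_1$ coincides with some $\mathbf n'_b$ or with its parity image.*

**Localization.–** Fix a small $\epsilon$. Let $\vartheta$ equal $0$ for $\lambda\le\epsilon^2N$ and $\pi/2$ for $\lambda\ge\epsilon N$, and let it be linear in $\ln\lambda$ in between. Define

$$\chi_\alpha=\cos\vartheta(\lambda_\alpha),\qquad \eta_\alpha=\sin\vartheta(\lambda_\alpha),\qquad v_\alpha=\chi_\alpha\eta_{\alpha-1}\cdots\eta_1v .$$

The symbol of $2\lambda_\alpha/N$ is the distance from $\mathbf n_1$ to its partner $\alpha$. By the preceding paragraph, $\eta_{2k}\cdots\eta_1v\to0$. Therefore $\sum_\alpha\|v_\alpha\|^2\to1$, and Eq. (7) gives

$$\Big(\sum_\alpha\|(\mathcal L+i\omega)v_\alpha\|^2\Big)^{1/2}\le\gamma_0+\frac{C_k}{\ln(1/\epsilon)}. \tag{13}$$

For large $N$ we have $Q_\alpha\chi_\alpha=Q_\alpha$. Since $Q_\alpha v=0$, telescoping yields

$$\|Q_\alpha v_\alpha\|\le\sum_{\beta<\alpha}\|(1-\eta_\beta)Q_\alpha\| .$$

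For vectors in the range of $Q_\alpha$, any limiting measure has $\mathbf n_1$ uniform on the sphere, equal to partner $\alpha$, and independent of the remaining spins. The probability that $\mathbf n_1$ is within $2\epsilon$ of a different partner is $O(\epsilon^2)$. This includes the parity image of the same bra, for which $\mathbf n_1$ must be near a pole. Thus $\limsup_N\|Q_\alpha v_\alpha\|\le C_k\epsilon$.

Discard the pieces with $\|v_\alpha\|<\sqrt\epsilon$, whose total weight is at most $2k\epsilon$. For small $\epsilon$ and large $N$, Eq. (13) implies that one of the others is $\gamma$-slow after normalization. It is supported on $\ell_\alpha\le\epsilon N$, and its $\ell_\alpha=0$ component is $O(\sqrt\epsilon)$. Relabelling the bras, and applying $P_1$ if necessary, proves Lemma 1. ∎

## V. The Zeno rate

The next estimate involves only the selected pair. This is why the final rate does not depend on $k$.

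**Lemma 2.** *Consider a sequence of vectors as in Lemma 1, with $N\to\infty$, $\delta\to0$, $\gamma\to0$ and $\gamma/D\to0$. Both $k$ and $D$ may vary along the sequence. Then $\liminf D\gamma\ge g^2/32$.*

Pass to a subsequence on which $D\gamma$ tends to a finite number $A$. We split the state of the pair into a part with bounded $\ell$ and a part with $1\ll\ell\ll N$.

**Bounded $\ell$.–** Identify the pair states $|\ell,m\rangle$ with spherical harmonics about the $x$ axis. By the standard $so(4)$ formula for the algebra (6), $\mathbf n$ connects only adjacent values of $\ell$. Its matrix elements between $\ell$ and $\ell+1$ are those of the classical unit vector, multiplied by $\sqrt{(N+1)^2-(\ell+1)^2}/N$. At fixed $\ell$, therefore, the pair parts of $i\mathcal H$ and $i\mathcal J$ converge to $X_h$ and $X_x$ on $L^2(S^2)$.

Along a further subsequence, the reduced density matrix of the pair converges entrywise to an operator $\rho\ge0$. It has trace $p\le1$ and annihilates the constant function.

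**Large $\ell$.–** Choose $R\to\infty$ so slowly that the weight of $\lambda\le R^2$ tends to $p$. Let $\eta$ rise from $0$ at $\lambda=R$ to $1$ at $\lambda=R^2$, linearly in $\ln\lambda$. Then $\|\eta v\|^2\to1-p$, and $\|[\mathcal H,\eta]\|\to0$ by Eq. (7).

On the range $R\le\lambda\le\delta N+1$, the components of $\mathbf n$ and $\mathbf e=\mathbf L/\lambda$ commute asymptotically. By Eq. (6), the vectors $\eta v$ define a measure $\nu$ of mass $1-p$ on orthonormal pairs $(\mathbf n,\mathbf e)$. We write $\mathbf n=(x,y,z)$ again.

With a dot denoting $i[\mathcal H,\cdot\,]$, the commutation relations give

$$\dot{\mathbf n}=\nabla h\times\mathbf n+O(\lambda^2/N^2),\qquad \dot{\mathbf L}=\nabla h\times\mathbf L+g\,(\hat z\times\mathbf n)L_z, \tag{14}$$

where $\nabla h=gz\hat z-K\hat x$. Since $\dot\lambda=O(\lambda)$ shifts $\ell$ by one, the commutator with $\lambda^2=\mathbf L^2+\frac14$ gives $\dot\lambda=\mathbf e\cdot\dot{\mathbf L}+O(1)$. Hence

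$$\dot{\mathbf e}=[\dot{\mathbf L}-\mathbf e\,(\mathbf e\cdot\dot{\mathbf L})]/\lambda+O(1/\lambda).$$

The limiting motion is thus the classical flow of $\mathbf n$, together with the direction $\mathbf e$ of a tangent vector. We keep the notation $X_h$, $X_x$ for the lifted vector fields.

Now insert $F=F_1+\eta F_2\eta$ in Eq. (10). Here $F_1$ is a fixed finite Hermitian matrix in the basis $|\ell,m\rangle$, and $F_2$ is a symmetrized real polynomial in $\mathbf n,\mathbf e$. These operators are uniformly bounded and $\gamma\to0$, so

$${\rm tr}\,\rho\big([X_h,F_1]-[X_x,F_1]^2\big)+\int\big[X_hF_2-(X_xF_2)^2\big]d\nu\le A. \tag{15}$$

Equation (9) shows that $\rho$ and $\nu$ are invariant under rotations about the $x$ axis.

If $F_1$ and $F_2$ are also invariant, the quadratic terms in Eq. (15) vanish. Rescaling by an arbitrary real factor then forces each linear term to vanish. In these terms $h$ can be replaced by its rotational average. By Eq. (11), that average generates a rotation together with the shear $\dot\phi=-gx/2$. Hence both $\rho$ and $\nu$ are invariant under this shear.

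**Contribution of $\nu$.–** In a co-rotating frame the shear acts as

$$\mathbf L(t)=\mathbf L-\tfrac12gt\,L_x\,\hat x\times\mathbf n .$$

If $L_x\ne0$, then $\mathbf n$ is not a pole, so $|\mathbf L(t)|\to\infty$ while $L_x$ stays constant. Thus $e_x\to0$ on every orbit. By invariance, $e_x=0$ on the support of $\nu$.

Next put $B=ye_z+ze_y$, and take $F_1=0$ and $F_2=Me_xB$. On the support $X_xF_2=0$, and Eq. (14) gives $X_hF_2=-MgB^2$. Since $M$ is arbitrary, $B=0$ there.

Now $B={\rm Im}[(y+iz)(e_y+ie_z)]$. Rotational invariance makes the real part vanish as well. As $|e_y+ie_z|=1$, we conclude that $y=z=0$.

The measure $\nu$ is therefore concentrated at the poles, where $\mathbf e=(0,\cos\theta,\sin\theta)$ with $\theta$ uniform. There

$$X_x=\partial_\theta,\qquad X_h=\Big(-K-\frac{gx}2+\frac{gx}2\cos2\theta\Big)\partial_\theta .$$

Choose $F_2=\frac g4xe_ye_z=\frac g8x\sin2\theta$. The integral in Eq. (15) is then

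$$(1-p)\Big(\frac{g^2}{16}-\frac{g^2}{32}\Big)=(1-p)\frac{g^2}{32}. \tag{16}$$

**Contribution of $\rho$.–** The operator $\rho$ is block diagonal in $m$. Shear invariance means that each block with $m\neq0$ commutes with multiplication by $x$. A nonzero eigenvalue of such a block would have a finite-dimensional eigenspace invariant under $x$. This is impossible, because $x$ has no eigenvectors. Hence $\rho=\sum_ip_i|u_i\rangle\langle u_i|$, where the $u_i(x)$ are orthonormal and have zero mean.

Take $F_1=T+T^\dagger$ with $T=\sum_{i\le I}|w_i\rangle\langle\tilde u_i|$. Here the $\tilde u_i$ are polynomials in $x$ that approximate the $u_i$, and

$$w_i=-\frac g8\,\frac{W_i(x)}{1-x^2}\sin2\phi,\qquad W_i=(1-x^2)^2\times\text{polynomial}.$$

Each $w_i$ is a polynomial on the sphere. As $\tilde u_i\to u_i$, the trace in Eq. (15) tends to

$$\sum_{i\le I}p_i\big(2{\rm Re}\langle u_i,X_hw_i\rangle-4\|w_i\|^2\big).$$

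The angular average of $X_hw_i$ is $(g^2/32)W_i'$, and $4\|w_i\|^2=(g^2/32)\|W_i/(1-x^2)\|^2$. Integration by parts gives Nehari's inequality [13]:

$$\int_{-1}^1|W'|^2dx-\int_{-1}^1\frac{|W|^2}{(1-x^2)^2}dx=\int_{-1}^1\Big|W'+\frac{xW}{1-x^2}\Big|^2dx\ge0 .$$

The sum above is therefore at least

$$\frac{g^2}{32}\sum_{i\le I}p_i\big(1-\|u_i-W_i'\|^2\big).$$

The admissible derivatives $W'$ are dense among functions of zero mean, since only constants are orthogonal to all of them. Letting $W_i'\to u_i$ and $I\to\infty$ gives $pg^2/32$. Adding Eq. (16), we obtain $A\ge g^2/32$, which proves Lemma 2. ∎

**The lower bound.–** If $\Gamma_-=0$ at some fixed $D$, Lemma 1 supplies a sequence with $\gamma\to0$, and hence with $D\gamma\to0$. This contradicts Lemma 2, so $\Gamma_->0$ for every $D$.

Likewise, suppose that $\Gamma_-<(1-\epsilon)D_w$ along a sequence $D\to\infty$. Taking $\gamma=(1-\epsilon)D_w$ gives the same contradiction. Thus

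$$\liminf_{D\to\infty}\Gamma_-/D_w\ge1. \tag{17}$$

## VI. Effect of rare events

The matching upper bound comes from realizations in which the squeezing stays bounded for a long time.

**Comparison with Gaussian dynamics.–** Let $\hat q=J_x+j=a^\dagger a$ and $J_+=J_y+iJ_z=a^\dagger\sqrt{N-\hat q}$. Up to a scalar,

$$H(t)=\Big(\frac g2-K-f\Big)\hat q-\frac{g}{2N}\hat q^2-\frac g{4N}(J_+^2+J_-^2).$$

We extend this to Fock space with no hopping beyond $q=N$, and compare it with

$$H_B=\Big(\frac g2-K-f\Big)\hat q-\frac g4(a^{\dagger2}+a^2).$$

The drive cancels in the difference, and the matrix elements give $\|(H-H_B)\psi\|\le(C/N)\|(\hat q+1)^2\psi\|$.

Under $H_B$ the state remains a squeezed vacuum $\psi^B_t$. Define $Z=\langle2\hat q+1\rangle=\cosh2\Lambda$, and let $\tau$ be the first time at which $Z$ reaches a level $Z_*$. By Duhamel's formula, up to a global phase,

$$\|\psi_t-\psi_t^B\|\le C(Z_*)\,t/N\qquad(t<\tau). \tag{18}$$

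Let $\Gamma_+$ be the infimum of the rates $\gamma'$ for which ${\rm Prob}(\tau>t)\ge ce^{-\gamma't}$ at all times, for some $Z_*$ and $c>0$. Then Eq. (18) proves (b).

**Survival probability.–** Write $2\langle a^2\rangle=Z_1+iZ_2=\sqrt{Z^2-1}\,e^{i\theta}$. The Heisenberg equations define a diffusion on the hyperboloid $Z^2-Z_1^2-Z_2^2=1$, with generator

$$\mathcal G=4D\partial_\theta^2+\Omega\,\partial_\theta+g\,(Z\partial_{Z_2}+Z_2\partial_Z),\qquad \Omega=2K-g .$$

In a rotating frame this is a boost whose axis performs a Brownian motion with drift. The hyperbolic distance $2\Lambda$ from the origin changes at speed at most $|g|$.

From any point with $2\Lambda\le1$, some continuous path of the axis leads to $2\Lambda<\frac12$ at time $2/|g|$: turn the axis inward, and alternate its direction after reaching the origin. By continuity, compactness and the full support of Wiener measure, a return to $2\Lambda\le1$ at that time has probability bounded below uniformly in the starting point. Meanwhile $2\Lambda\le3$. Iterating shows that $\Gamma_+<\infty$.

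For large $D$ we use a perturbed test function [14]. Fix $\kappa>0$, and let $u(Z)=P_{-1/2+i\kappa}(Z)$ be the conical Legendre function. It obeys

$$[(Z^2-1)u']'=-(\tfrac14+\kappa^2)u,\qquad u(1)=1,$$

and it changes sign. Choose $Z_*$ with $u(Z_*)<0$, and set

$$\tilde u=u+\frac{|u(Z_*)|}2+\frac{gZ_2u'}{4D}+\frac1{D^2}\Big[\frac{g^2}{128}(Z_2^2-Z_1^2)u''+\frac{g\Omega}{16}Z_1u'\Big].$$

Direct substitution gives, uniformly for $Z\le Z_*$,

$$\mathcal G\tilde u=\frac{g^2}{8D}[(Z^2-1)u']'+O(D^{-2})=-\gamma'u+O(D^{-2}),\qquad \gamma'=(1+4\kappa^2)D_w .$$

Hence $(\mathcal G+\gamma')\tilde u=\gamma'|u(Z_*)|/2+O(D^{-2})$, which is positive for large $D$. Also $\tilde u\ge1$ at the starting point, and $\tilde u<0$ at $Z=Z_*$. The process $e^{\gamma't}\tilde u$, stopped at $\tau$, is a submartingale, so

$$1\le e^{\gamma't}\,(\max\tilde u)\,{\rm Prob}(\tau>t).$$

Since $\kappa$ is arbitrary,

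$$\limsup_{D\to\infty}\Gamma_+/D_w\le1. \tag{19}$$

**Randomization time.–** A squeezed vacuum has $|\langle\psi_0|\psi_t^B\rangle|^2=1/\cosh\Lambda$. Let $\gamma<\Gamma_-$ and $\gamma'>\Gamma_+$. For large $N$, and $t$ less than a small multiple of $N$, parts (a) and (b) give

$$c_ke^{-\gamma't}\le\mathbb E|\langle\psi_0|\psi_t\rangle|^{2k}\le\frac1{d_k}+e^{\pi/2-\gamma t}. \tag{20}$$

Letting $N\to\infty$ and then $t\to\infty$ shows that $\Gamma_-\le\Gamma_+$. It also shows that no $N$-independent rate above $\Gamma_+$ is possible in Eq. (4). Together with Eqs. (17) and (19), this proves (c).

Since $d_k\ge d^k/k!$, the left side of Eq. (20) exceeds $3/(2d_k)$ until $t=[k\ln N-O(1)]/\gamma'$. Conversely, Eq. (4) bounds the operator norm of $\rho_k-\bar\rho_k$ by $e^{\pi/2-\gamma t}$. This is below $1/(2d_k)$ once $t\ge[k\ln N+O(1)]/\gamma$. This proves (d), and completes the proof of the main result. ∎

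## VII. Erratic driving vs. noise

On the even sector, $-J_x/j$ has eigenvalues $a_i=1-4i/N$ for $i=0,\dots,d-1$. Its Hilbert-Schmidt norm is at most $\sqrt d$. With an overbar denoting the Haar average, Eq. (4) gives

$$\big|\mathbb Es^k-\overline{s^k}\big|\le d^{k/2}e^{\pi/2-\gamma t}. \tag{21}$$

**Noise.–** Taking $k=1$, we have at all times

$$|S_{\rm noise}(t)-S_\infty|\le\sqrt d\,e^{\pi/2-\gamma t}, \tag{22}$$

where $S_\infty=0$ for even $N$ and $S_\infty=1/N$ for odd $N$.

**Erratic driving.–** For a Haar state, $s=\sum a_i\xi_i/\sum\xi_i$, with independent unit exponential variables $\xi_i$. The ratio is independent of the denominator, so

$$\overline{s^k}=\frac{\mathbb E(\sum a_i\xi_i)^k}{d(d+1)\cdots(d+k-1)} .$$

The cumulants of $\sum a_i\xi_i$ are $(r-1)!\sum a_i^r$. The first is $O(1)$, the second is $d/3+O(1)$, and the others are $O(d)$. Thus the Haar moments of $\sqrt{3N/2}\,s$ tend to those of a standard normal variable $\mathcal N$.

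By Eq. (21), the $k$th moment under erratic driving has the same limit whenever $t\ge(k+\epsilon)\ln N/\Gamma_-$. Consequently, as $N\to\infty$ with $t/\ln N\to\infty$,

$$\sqrt{3N/2}\;S\ \longrightarrow\ |\mathcal N|\quad\text{in distribution},\qquad \mathbb ES\simeq\frac{0.651}{\sqrt N},\qquad S_{\rm med}\simeq\frac{0.551}{\sqrt N}. \tag{23}$$

High moments really do take longer to converge. On the event in (b) with $t=O(\ln N)$, the visibility tends to one. For even $k$, the $k$th moment of $\sqrt N\,S$ therefore diverges if $t\le(k/2-\epsilon)\ln N/\Gamma_+$.

**Sampling.–** Averaging the visibilities of many realizations gives $0.651/\sqrt N$, which is not the result (22). One can instead average the signed quantity $s$ over $n$ realizations. For $t\ge(2+\epsilon)\ln N/\Gamma_-$, the variance of this average is asymptotically $2/(3Nn)$. For even $N$, making its standard deviation as small as $S_{\rm noise}$ requires

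$$n\gtrsim N^{-2}e^{2\gamma t}.$$

The sampling problem identified in Ref. [3] thus persists in the full many-body dynamics, and its cost grows exponentially in time.

**Phase sensitivity.–** The two situations also differ in the quantum Fisher information for rotations about $J_x$. Let $t\ge(1+\epsilon)\ln N/\Gamma_-$, and take $\gamma$ close to $\Gamma_-$. Equation (21) holds equally for the expectation value of $(J_x/j)^2$, whose Haar mean tends to $1/3$ and whose Haar variance tends to zero. Using $k=1,2$, a typical erratic drive therefore gives

$$4\,{\rm Var}(J_x)=[1+o(1)]\,N^2/3,$$

which is Heisenberg scaling.

Under noise, all eigenvalues of $\rho_1$ in the even sector exceed $1/2d$. Its Fisher information is then at most $2d\,\|[\rho_1,J_x]\|_2^2\le2dN^2e^{\pi-2\gamma t}$, which decays exponentially.

## VIII. Summary

Modulating the hopping alone turns a bimodal condensate into a random state of its parity sector, to any fixed order $k$, in a time of order $k\ln N$. This holds for every noise intensity and every nonzero $NU$. For strong noise, the coefficient $D_w$ that governs the early suppression of squeezing also governs the relaxation of all many-body moments, and the randomization time is asymptotically $k\ln N/D_w$. The early log-normal statistics gives way to a half-normal visibility, which stays far above the noise result.

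The proof uses compactness. It gives no explicit threshold $N_0$ and no explicit value of $\Gamma_-$ at finite $D$. The sharp constant is established with $N\to\infty$ first and $D\to\infty$ second, and orders $k$ that grow with $N$ are not treated quantitatively.
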